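\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Conv{\mathbf{Conv}}
\newcommand\Loc{\mathbf{Loc}}
\newcommand\Topc{\mathbf{Top}}
\newcommand\CF{\mathbf{CF}}
\newcommand\CL{\mathbf{CL}}
\newcommand\cata{\mathbf{A}}
\newcommand\opc[1]{{(\CF^{\mathrm{#1}})}^{op}}
\newcommand\Sl{{S\ell}}
\newcommand\pow{\mathbb{P}}
\newcommand\Filt{\mathbb{F}}
\newcommand\nat{\mathbb{N}}
\newcommand\Sierp{\mathbb{S}}
\newcommand\Op{\mathcal{O}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\U{\mathcal{U}}
\newcommand\V{\mathcal{V}}
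\newcommand\clos{\mathfrak{c}}
\newcommand\lm{\lim\nolimits}
\newcommand\pt{\operatorname{pt}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\ev{\mathrm{ev}}
\newcommand\cyl[1]{\langle #1\rangle}

\begin{document}

\title{Function Spaces without Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Goubault-Larrecq and Mynard proved that convergence spaces form a
  coreflective subcategory of the opposite of the category of
  convergence coframes.  We strengthen this coreflection.  The embedding
  preserves finite limits and turns every continuous map into an
  exponentiable morphism, and the point functor carries the resulting
  exponentials to the usual ones.  A convergence coframe is exponentiable
  if and only if its opposite lattice is continuous, and the same is true
  in the limit, pseudotopological and approach variants.  No full
  subcategory that contains the discrete spaces and is closed under
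  countable products is Cartesian closed.  The reason is that locales do
  not even have weak exponentials.  Finally, the Stone adjunction does not
  factor through convergence coframes, but it does factor through a larger
  category, in which convergence spaces are still coreflective and
  exponentiable, and in which locales are reflective.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Convergence spaces owe much of their usefulness to function spaces.  Unlike
topological spaces and locales, they form a Cartesian closed category
$\Conv$ \cite{DM}.  Goubault-Larrecq and Mynard \cite{GM} gave them a
pointfree counterpart, the category $\CF^{\mathrm{conv}}$ of convergence
coframes, and their main theorem provides a coreflection $\pow\dashv\pt$
between $\Conv$ and $\opc{conv}$.  Our purpose is to strengthen that theorem
so that it accounts for function spaces and for locales, and to determine
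how far this can go.

Mynard has since studied the points of convergence lattices
\cite{Myn:points}, and has represented convergence approach spaces as
convergence frames \cite{Myn:approach}.  Recently, Angulo-Perkins and Mynard
\cite{APM} extended the coreflection to convergence approach spaces.  To our
knowledge, exponentials have not been considered in any of these pointfree
categories.  For plain locales, the exponentiable objects were determined by
Hyland \cite{Hyland}, and we rely on his theorem.

We prove the following.
\begin{enumerate}
\item The functor $\pow$ preserves finite limits and maps every continuous
  map to an exponentiable morphism, and $\pt$ preserves the corresponding
  exponentials in every slice (Theorem~\ref{thm:corefl}).  Thus the
  coreflection recovers the whole locally Cartesian closed structure of
  $\Conv$.
\item A convergence coframe $L$ is exponentiable if and only if $L^{op}$ is
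  a continuous lattice.  More generally, over a Boolean base, a morphism is
  exponentiable if and only if its underlying map of locales is
  (Theorem~\ref{thm:exp}, Corollary~\ref{cor:objects}), and no other base
  locale has this property (Proposition~\ref{prop:boolean}).  The
  characterization of objects extends to limit coframes, to
  pseudotopological coframes, and to the setting of \cite{APM}
  (Section~\ref{sec:variants}).
\item One would like Cartesian closedness, if necessary after imposing
  further axioms.  That is impossible as soon as the axioms hold in discrete
  spaces and are preserved by countable products
  (Corollary~\ref{cor:noccc}).
\item No adjunction between $\Loc$ and either $\opc{conv}$ or $\opc{top}$ is
  compatible with points (Proposition~\ref{prop:nostone}), which confirms a
  suspicion expressed in \cite[Section~8.5]{GM}.  However, $\opc{conv}$
  embeds into a category $\CL_\Sl$ for which (1) still holds, and in which
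  $\Loc$ is reflective (Theorem~\ref{thm:stone}).
\end{enumerate}
The functors involved fit into the following commutative diagram, whose
rightmost column is the Stone adjunction.
\begin{equation}
  \label{eq:adj}
  \xymatrix@C=45pt{
    \opc{conv} \ar[r]^{J}
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    &
    \CL_\Sl \ar@<1ex>[r]^{R}\ar@{}[r]|{\perp}
    \ar@<1ex>[d]^{\pt}\ar@{}[d]|{\dashv}
    &
    \Loc \ar@<1ex>[l]^{I}
    \ar@<1ex>[d]^{\Spec}\ar@{}[d]|{\dashv}
    \\
    \Conv \ar@<1ex>[u]^{\pow} \ar@{=}[r]
    &
    \Conv \ar@<1ex>[u]^{\pow}
    \ar@<1ex>[r]^{M_{\mathrm{top}}}\ar@{}[r]|{\perp}
    &
    \Topc \ar@<1ex>[l]^{\supseteq} \ar@<1ex>[u]^{\Op}
  }
\end{equation}

The only form of choice in our arguments is the prime filter theorem, which
we use for pseudotopological coframes.

Section~\ref{sec:cl} sets up the left-hand square.  Exponentials are built
in Section~\ref{sec:exp}, the obstruction to Cartesian closedness is the
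subject of Section~\ref{sec:ccc}, and Section~\ref{sec:locales} deals with
the right-hand square.

\section{Convergence Locales}
\label{sec:cl}

Our references are \cite{Johnstone,PP} for locales and \cite{DM} for
convergence spaces.

A locale $X$ has a frame $\Op X$ of opens, and a map $f\colon X\to Y$ is
given by a frame morphism $f^*\colon\Op Y\to\Op X$.  The sublocales of $X$
form a coframe $\Sl X$.  We identify $u\in\Op X$ with the corresponding open
sublocale, and write $\clos(u)$ for its complement.  The closed sublocales
form a subcoframe $\Gamma X$ of $\Sl X$, and
$\clos\colon(\Op X)^{op}\to\Gamma X$ is an isomorphism.  The inverse image
map $f^{-1}\colon\Sl Y\to\Sl X$ is a coframe morphism.  It agrees with $f^*$
on opens, and $f^{-1}\clos(u)=\clos(f^*u)$.  In particular, $\Gamma$ is an
equivalence between $\Loc$ and the opposite of the category $\CF$ of
coframes.

A point $x\colon1\to X$ \emph{belongs} to a sublocale if it factors through
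it.  We regard sets as discrete locales.  They are closed under finite limits
in $\Loc$, and $\Sl X=\Gamma X$ is the powerset of $X$ when $X$ is a set.

As in \cite{GM}, the set $\Filt L$ of filters on a lattice $L$ includes the
improper filter, and is ordered by inclusion.  A convergence space is a set
$X$ with a monotonic map $\lm$ from filters of subsets to subsets that
satisfies the Point Axiom $x\in\lm\dot x$, where $\dot x$ is the principal
ultrafilter at $x$.

\subsection{Two kinds of filters}

We treat two categories at once.  From now on, $D$ stands for either
$\Gamma$ or $\Sl$.  For a map of locales $f\colon X\to Y$ and
$\F\in\Filt(DX)$, let
\[
  f[\F]:=\{a\in DY\mid f^{-1}a\in\F\}.
\]
This is a filter, and $(fg)[\F]=f[g[\F]]$.

\begin{defn}[Convergence locale]
  \label{defn:cl}
  A \emph{$D$-convergence locale} $X$ is a locale $|X|$ with a monotonic map
  $\lm_X\colon\Filt(D|X|)\to\Gamma|X|$.  A map $f\colon|X|\to|Y|$ is
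  \emph{continuous} if and only if, for every filter $\F$,
  \[
    \lm_X\F\leq f^{-1}(\lm_Y f[\F]).
  \]
  This defines a category $\CL_D$.
\end{defn}

We omit the bars when no confusion can arise.  For $D=\Gamma$, this is the
definition of \cite{GM}, read through the equivalence $\Gamma$.  We therefore
identify $\CL_\Gamma$ with $\opc{conv}$.  For $D=\Sl$, filters may contain
arbitrary sublocales, while limits remain closed.

\begin{lem}
  \label{lem:initial}
  Let $f_i\colon X\to|Y_i|$ be a class of maps of locales, where each $Y_i$
  is in $\CL_D$.  Equip $X$ with the \emph{initial structure}
  \begin{equation}
    \label{eq:initial}
    \lm_X\F:=\bigwedge_i f_i^{-1}(\lm_{Y_i}f_i[\F]).
  \end{equation}
  Then a map $g\colon|Z|\to X$ is continuous if and only if every $f_ig$ is.
\end{lem}
\begin{proof}
  Since $g^{-1}$ preserves infima,
  $g^{-1}(\lm_X g[\F])=\bigwedge_i(f_ig)^{-1}(\lm_{Y_i}(f_ig)[\F])$.
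\end{proof}

Hence $\CL_D$ is topological over $\Loc$ \cite[Section~21]{AHS}, as shown in
\cite[Section~3]{GM} for $D=\Gamma$.  It is complete and cocomplete, and its
limits are the limits in $\Loc$ with the initial structure.  The initial
structure for the empty class is the \emph{indiscrete} one, $\lm\F=\top$.

\subsection{The $\pow\dashv\pt$ adjunction}

A convergence space $X$ is a $D$-convergence locale on a discrete locale.  We
write it as $\pow X$.  For a point $w$ of a locale $W$, let
$\dot w:=\{a\in DW\mid w\in a\}$.

\begin{prop}
  \label{prop:adj}
  The functor $\pow\colon\Conv\to\CL_D$ is fully faithful, preserves finite
  limits, and has a right adjoint $\pt$.
\end{prop}
For $D=\Gamma$, the coreflection is the one of \cite[Section~2.3]{GM}.
\begin{proof}
  The maps between discrete locales are the functions, so $\pow$ is fully
  faithful.  Limits in $\Conv$ are limits of sets equipped with
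  (\ref{eq:initial}), and finite limits of sets are also limits in $\Loc$.
  So $\pow$ preserves finite limits.

  Given $W$ in $\CL_D$, let $\pt W$ be the set of points $w$ of $|W|$ such
  that $w\in\lm_W\dot w$.  Give it the initial structure for the canonical
  map $\epsilon\colon\pt W\to|W|$.  The image under $\epsilon$ of the
  principal ultrafilter at $w$ is $\dot w$, so the Point Axiom holds.

  Let $f\colon\pow X\to W$ be continuous, $x\in X$ and $w:=f(x)$.  Then
  $x\in\lm\dot x\leq f^{-1}(\lm_W\dot w)$, so $w\in\pt W$.  Thus
  $f=\epsilon f^\dagger$ for a unique function $f^\dagger\colon X\to\pt W$,
  which is continuous by Lemma~\ref{lem:initial}.
\end{proof}

\begin{prop}
  \label{prop:J}
  The formula $\lm_{JX}\F:=\lm_X(\F\cap\Gamma X)$ defines a fully faithful,
  limit-preserving functor $J\colon\CL_\Gamma\to\CL_\Sl$, with $J\pow=\pow$
  and $\pt J=\pt$.
\end{prop}
\begin{proof}
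  Every filter on $\Gamma X$ is of the form $\F\cap\Gamma X$ with
  $\F\in\Filt(\Sl X)$, and $f[\F]\cap\Gamma Y=f[\F\cap\Gamma X]$.  It follows
  that a map is continuous from $JX$ to $JY$ if and only if it is continuous
  from $X$ to $Y$, and that $J$ preserves (\ref{eq:initial}).  The two
  equalities follow from the definitions of $\pow$ and $\pt$.
\end{proof}

\section{Exponentials}
\label{sec:exp}

A morphism $p\colon X\to B$ in a category with finite limits is
\emph{exponentiable} if the functor $\_\times_BX$ on the slice over $B$ has a
right adjoint $Y\mapsto Y^X$.  An object is exponentiable if its morphism to
the terminal object is.

We use two results on locales.
\begin{itemize}
\item A locale $X$ is exponentiable if and only if it is \emph{locally
    compact}, that is, if and only if $\Op X$ is a continuous lattice
  \cite{Hyland}.
\item A map $\pi$ is \emph{open} if the images of open sublocales are open.
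  Then $\pi^*$ has a left adjoint $\exists_\pi$.  The pullback $\pi'$ of an
  open map $\pi$ along any map $g$ is open, and
  $\exists_{\pi'}{g'}^*=g^*\exists_\pi$, where $g'$ is the pullback of $g$
  along $\pi$ \cite[Chapter~V]{JT}.
\end{itemize}
A locale $B$ is \emph{Boolean} if $\Op B$ is a Boolean algebra.  All its
sublocales are then open, so every map into $B$ is open.

\subsection{Rectangles}

Fix a morphism $p\colon X\to B$ in $\CL_D$.  Let $Z$ be a locale over $|B|$,
and $\pi_1,\pi_2$ be the projections of $Z\times_BX$.  For $a\in DZ$ and
$b\in DX$, let $a\times b:=\pi_1^{-1}a\wedge\pi_2^{-1}b$.  For filters $\F$
on $DZ$ and $\G$ on $DX$, let $\F\times\G$ be the filter generated by the
elements $a\times b$, $a\in\F$, $b\in\G$.

\begin{lem}
  \label{lem:twovar}
  Let $Z\to B$ be a morphism and $Y$ be an object of $\CL_D$.  A map
  $f\colon|Z\times_BX|\to|Y|$ is continuous if and only if, for all $\F$ and
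  $\G$,
  \begin{equation}
    \label{eq:twovar}
    \lm_Z\F\times\lm_X\G\leq f^{-1}(\lm_Yf[\F\times\G]).
  \end{equation}
\end{lem}
\begin{proof}
  On the pullback, $\lm\K=\lm_Z\pi_1[\K]\times\lm_X\pi_2[\K]$.  Since
  $\pi_1[\F\times\G]\supseteq\F$ and $\pi_2[\F\times\G]\supseteq\G$,
  continuity at $\F\times\G$ implies (\ref{eq:twovar}).  Conversely,
  $\K\supseteq\pi_1[\K]\times\pi_2[\K]$, so (\ref{eq:twovar}) for
  $\F=\pi_1[\K]$ and $\G=\pi_2[\K]$ implies continuity at $\K$.
\end{proof}

\begin{defn}[Tame]
  The morphism $p\colon X\to B$ is \emph{tame} if and only if either
  $D=\Gamma$ and $|B|$ is Boolean, or $D=\Sl$ and both $|B|$ and $|X|$ are
  discrete.
\end{defn}

With points, one can form the set of those $w$ such that
$\{w\}\times b\subseteq k$.  The next lemma is the pointfree substitute.

\begin{lem}
  \label{lem:residual}
  Let $p$ be tame, $W$ be a locale over $|B|$, $b\in DX$ and
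  $k\in D(W\times_BX)$.  There is an element $[b,k]\in DW$ such that, for
  every map $g\colon Z\to W$ of locales over $|B|$ and every $a\in DZ$,
  \begin{equation}
    \label{eq:residual}
    a\times b\leq(g\times1)^{-1}k
    \quad\text{if and only if}\quad
    a\leq g^{-1}[b,k].
  \end{equation}
  If $k$ is closed, then so is $[b,k]$.
\end{lem}
\begin{proof}
  Assume $D=\Gamma$.  The map $b\to|B|$ is open since $|B|$ is Boolean.
  Hence its pullbacks $\pi\colon W\times_Bb\to W$ and
  $\pi'\colon Z\times_Bb\to Z$ are open.  Let
  $g'\colon Z\times_Bb\to W\times_Bb$ be the pullback of $g$.  The
  restriction of $k$ to $W\times_Bb$ is of the form $\clos(u)$, and we define
  $[b,k]:=\clos(\exists_\pi u)$.  For $a=\clos(v)$, the left-hand side of
  (\ref{eq:residual}) says that $\clos({\pi'}^*v)\leq\clos({g'}^*u)$.  Now
  \[
    {g'}^*u\leq{\pi'}^*v
    \iff\exists_{\pi'}{g'}^*u\leq v
    \iff g^*\exists_\pi u\leq v,
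  \]
  and the last inequality is the right-hand side.

  Assume $D=\Sl$.  Then $W$ is the coproduct of its fibers $W_y$, $y\in B$,
  and $W\times_BX$ is the coproduct of the locales $W_{p(x)}$, $x\in X$.  A
  sublocale of a coproduct is a family of sublocales of the summands, so
  $k={(k_x)}_{x\in X}$.  Define
  \[
    [b,k]_y:=\bigwedge\{k_x\mid x\in b,\ p(x)=y\}.
  \]
  This is closed if $k$ is.  Since inverse images preserve infima, both sides
  of (\ref{eq:residual}) say that $a_{p(x)}\leq g_{p(x)}^{-1}k_x$ for every
  $x\in b$.
\end{proof}

Taking the identity for $g$, we see that $[b,k]$ is the largest $c\in DW$ such
that $c\times b\leq k$.  In particular, $[b,\_]$ preserves infima.

\begin{lem}
  \label{lem:prodfilter}
  Let $p$ be tame, and $g\colon Z\to W$ be a map of locales over $|B|$.  Then
  $(g\times1)[\F\times\G]=g[\F]\times\G$ for all filters $\F$ and $\G$.
\end{lem}
\begin{proof}
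  An element $k$ is in the left-hand side if and only if
  $a\times b\leq(g\times1)^{-1}k$ for some $a\in\F$ and $b\in\G$.  By
  (\ref{eq:residual}), this means that $[b,k]\in g[\F]$ for some $b\in\G$.
  That holds if and only if $c\times b\leq k$ for some $c\in g[\F]$ and
  $b\in\G$.
\end{proof}

\subsection{Exponentiable morphisms}

For a locale $Z$, let $Z_\bot$ be $Z$ with the structure $\lm\F=\bot$.  Every
map out of $Z_\bot$ is continuous.

\begin{lem}
  \label{lem:under}
  Let $p\colon X\to B$ be any morphism of $\CL_D$.  If an exponential $Y^X$
  exists in $\CL_D/B$, then $|Y^X|$ is an exponential of $|Y|$ by $|X|$ in
  $\Loc/|B|$.  If $p$ is exponentiable, then so is $|p|$.
\end{lem}
\begin{proof}
  Let $Z$ be a locale over $|B|$.  By (\ref{eq:initial}),
  $Z_\bot\times_BX=(Z\times_B|X|)_\bot$.  Therefore, naturally in $Z$, and
  with all maps taken over the base,
  \[
    \hom(Z,|Y^X|)=\hom(Z_\bot,Y^X)\cong\hom(Z_\bot\times_BX,Y)
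    =\hom(Z\times_B|X|,|Y|).
  \]
  For the second claim, every locale $T$ over $|B|$ underlies an object over
  $B$, namely $T_\bot$.
\end{proof}

\begin{thm}
  \label{thm:exp}
  A tame morphism $p\colon X\to B$ is exponentiable in $\CL_D$ if and only if
  $|p|$ is exponentiable in $\Loc$.  In that case, $Y^X$ is the exponential
  $q\colon W\to|B|$ of $|Y|$ by $|X|$ in $\Loc/|B|$, with the structure
  \begin{equation}
    \label{eq:exp}
    \lm_W\F:=q^{-1}(\lm_Bq[\F])\wedge\bigwedge_{\G\in\Filt(DX)}
    \bigl[\lm_X\G,\ \ev^{-1}(\lm_Y\ev[\F\times\G])\bigr],
  \end{equation}
  where $\ev\colon W\times_B|X|\to|Y|$ is the evaluation map.
\end{thm}
Formula (\ref{eq:exp}) imitates the classical definition of continuous
convergence \cite{DM}.
\begin{proof}
  Necessity is Lemma~\ref{lem:under}.  Conversely, (\ref{eq:exp}) is closed
  by Lemma~\ref{lem:residual} and is monotonic in $\F$.  Its first term makes
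  $q$ continuous.

  Let $r\colon Z\to B$ be continuous, let $g\colon|Z|\to W$ be a map over
  $|B|$, and let $f:=\ev\circ(g\times1)$ be its transpose.  It suffices to
  show that $g$ is continuous if and only if $f$ is.

  Fix a filter $\F$ on $DZ$.  Since $g^{-1}$ preserves infima,
  $\lm_Z\F\leq g^{-1}(\lm_Wg[\F])$ holds if and only if
  $\lm_Z\F\leq r^{-1}(\lm_Br[\F])$ and, for every $\G$,
  \[
    \lm_Z\F\leq
    g^{-1}\bigl[\lm_X\G,\ \ev^{-1}(\lm_Y\ev[g[\F]\times\G])\bigr].
  \]
  The first condition is true, because $r$ is continuous.  By
  Lemma~\ref{lem:prodfilter}, $\ev[g[\F]\times\G]=f[\F\times\G]$.  So, by
  (\ref{eq:residual}), the second condition is exactly (\ref{eq:twovar}).  We
  conclude by Lemma~\ref{lem:twovar}.
\end{proof}

The terminal locale is Boolean, so Hyland's theorem gives:

\begin{cor}
  \label{cor:objects}
  A convergence coframe $L$ is exponentiable in $\opc{conv}$ if and only if
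  $L^{op}$ is a continuous lattice.  \qed
\end{cor}

In particular, exponentiability does not depend on $\lm_L$.  We can now state
the strengthened coreflection theorem.

\begin{thm}
  \label{thm:corefl}
  Let $D$ be $\Gamma$ or $\Sl$.  The functor $\pow$ embeds $\Conv$ as a
  coreflective subcategory of $\CL_D$ that is closed under finite limits.
  For every continuous map $p\colon X\to B$ of convergence spaces, $\pow p$
  is exponentiable.  For every object $Y$ over $\pow B$, there is a natural
  isomorphism in $\Conv/B$:
  \[
    \pt(Y^{\pow X})\cong(\pt Y)^X.
  \]
\end{thm}
\begin{proof}
  The first claim is Proposition~\ref{prop:adj}.  The morphism $\pow p$ is
  tame.  A locale over the set $B$ is a family of locales ${(Y_y)}_{y\in B}$,
  and its exponential by $X$ is the family of powers $Y_y^{p^{-1}(y)}$.  So
  $|\pow p|$ is exponentiable, and Theorem~\ref{thm:exp} applies.  Finally,
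  $\pt\pow B\cong B$, and for every convergence space $Z$ over $B$,
  \begin{align*}
    \hom(Z,\pt(Y^{\pow X}))
    &\cong\hom(\pow Z\times_{\pow B}\pow X,Y)\\
    &\cong\hom(\pow(Z\times_BX),Y)\cong\hom(Z\times_BX,\pt Y),
  \end{align*}
  naturally, with all maps taken over the base.
\end{proof}

\begin{rem}
  For convergence spaces $X$ and $Y$, the points of $(\pow Y)^{\pow X}$ thus
  form the usual space of continuous maps.  The exponential itself is usually
  not of the form $\pow Z$, since its underlying locale is the localic power
  $|Y|^{|X|}$.
\end{rem}

The Boolean hypothesis in Theorem~\ref{thm:exp} cannot be weakened.

\begin{prop}
  \label{prop:boolean}
  Let $B$ be a locale that is not Boolean, with the indiscrete structure.
  There is a morphism $p$ into $B$ that is not exponentiable in $\CL_\Gamma$,
  although $|p|$ is exponentiable in $\Loc$.
\end{prop}
\begin{proof}
  Some open sublocale $u$ of $B$ is not closed, so its closure $\overline u$
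  meets $c:=\clos(u)$.  Give $u$ and $c$ the indiscrete structure, and let
  $p\colon c\to B$ be the inclusion.  Inclusions of locally closed sublocales
  are exponentiable in $\Loc$ \cite{Niefield}.

  Assume that $W:=(c_\bot)^c$ exists in $\CL_\Gamma/B$.  For each locale $Z$
  over $B$ there is exactly one map $Z\times_Bc\to c$ over $B$, so $|W|=B$ by
  Lemma~\ref{lem:under}.  Since $u\times_Bc$ is empty, it has a continuous
  map to $c_\bot$, and therefore the inclusion $u\to W$ is continuous.
  Applying this to the improper filter, we see that the limit in $W$ of the
  improper filter contains $u$, hence $\overline u$.  In $W\times_Bc$, the
  limit of the improper filter then contains $\overline u\wedge c\neq\bot$.
  This contradicts the continuity of $\ev\colon W\times_Bc\to c_\bot$.
\end{proof}

\subsection{Limit, pseudotopological and approach variants}
\label{sec:variants}

In this subsection $D=\Gamma$ and $B$ is terminal, so that the first term of
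(\ref{eq:exp}) disappears.

Following \cite[Section~4]{GM}, an object is \emph{strict} if the limit of
the improper filter is $\top$, and is a \emph{limit} object if
$\lm(\F\cap\G)=\lm\F\wedge\lm\G$ for all $\F,\G$.  It is
\emph{pseudotopological} if
\[
  \lm\F=\bigwedge\{\lm\U\mid\U\text{ prime filter},\ \U\supseteq\F\}
\]
for every $\F$.  The last definition is proposed in a commented-out passage of
the arXiv source of \cite{GM}, which asks whether $\pow\dashv\pt$ restricts to
it for coframes.  Related notions are studied in \cite{APM}.

\begin{lem}
  \label{lem:prime}
  Let $f\colon X\to Y$ be a map of locales, $\F\in\Filt(\Gamma X)$, and $\V$
  be a prime filter containing $f[\F]$.  There is a prime filter
  $\K\supseteq\F$ such that $f[\K]\subseteq\V$.
\end{lem}
\begin{proof}
  The elements $f^{-1}a$, $a\notin\V$, form a directed family, and none of
  them is in $\F$.  The ideal they generate is therefore disjoint from $\F$.
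  Take for $\K$ a prime filter that contains $\F$ and misses that ideal.
\end{proof}

\begin{prop}
  \label{prop:variants}
  Let $\cata$ be the full subcategory of strict objects, of limit objects, of
  strict limit objects, or of pseudotopological objects of $\CL_\Gamma$.
  \begin{enumerate}
  \item $\cata$ is closed under initial structures.
  \item If $Y$ is in $\cata$ and $|X|$ is locally compact, then $Y^X$ is in
    $\cata$.
  \item An object $X$ of $\cata$ is exponentiable in $\cata$ if and only if
    $|X|$ is locally compact.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) Images of filters preserve intersections and the improper filter, which
  settles the first three cases.  In the last case, let $X$ carry
  (\ref{eq:initial}), and let $c$ be the infimum of the limits of the prime
  filters above $\F$.  Clearly $\lm_X\F\leq c$.  For a prime
  $\V\supseteq f_i[\F]$, Lemma~\ref{lem:prime} yields a prime $\K\supseteq\F$
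  with $c\leq\lm_X\K\leq f_i^{-1}(\lm_{Y_i}\V)$.  Taking infima over $\V$ and
  $i$ gives $c\leq\lm_X\F$.

  (2) Let $W:=Y^X$.  If $\F$ is improper then so is $\F\times\G$, so $W$ is
  strict if $Y$ is.

  Next, $(\F_1\cap\F_2)\times\G=(\F_1\times\G)\cap(\F_2\times\G)$, because
  $a_1\times b_1\leq k$ and $a_2\times b_2\leq k$ imply
  $(a_1\vee a_2)\times(b_1\wedge b_2)\leq k$.  If $Y$ is a limit object, all
  the other operations in (\ref{eq:exp}) preserve binary infima as well, so
  $W$ is a limit object.

  Finally, let $Y$ be pseudotopological, and let $c$ be the infimum of the
  limits in $W$ of the prime filters above $\F$.  Given $\G$ and a prime
  $\V\supseteq\ev[\F\times\G]$, pick a prime $\K\supseteq\F\times\G$ with
  $\ev[\K]\subseteq\V$.  Then $\pi_1[\K]$ is a prime filter above $\F$, and
  $\pi_2[\K]\supseteq\G$.  Since $\ev$ is continuous,
  \[
    c\times\lm_X\G\leq\lm_{W\times X}\K\leq\ev^{-1}(\lm_Y\V).
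  \]
  Taking infima over $\V$, we obtain
  $c\times\lm_X\G\leq\ev^{-1}(\lm_Y\ev[\F\times\G])$.  Hence $c\leq\lm_W\F$,
  and the reverse inequality holds by monotonicity.

  (3) Sufficiency follows from (1) and (2).  For necessity, let $Z$ and $T$
  be locales.  Let $Z_0$ be $Z$ with the initial structure for all maps from
  $Z$ to objects of $\cata$, and let $T_\top$ be $T$ with the indiscrete
  structure.  Both are in $\cata$ by (1).  If $W$ is the exponential of
  $T_\top$ by $X$ in $\cata$, then
  \[
    \Loc(Z,|W|)=\cata(Z_0,W)\cong\cata(Z_0\times X,T_\top)
    =\Loc(Z\times|X|,T),
  \]
  naturally in $Z$.  So $|X|$ is exponentiable, hence locally compact.
\end{proof}

Since $\pow\pt W$ carries an initial structure, item~(1) also shows that
$\pow\dashv\pt$ restricts to a coreflection between pseudotopological spaces
and pseudotopological objects.  This answers the question recalled above.

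We turn to the category $\opc{Cap}$ of \cite{APM}, which depends on a fixed
completely distributive lattice $V$.  Only proper filters are used there.  If
we assign the limit $\top$ to the improper filter, its objects become the
locales with a family ${(\lm^v)}_{v\in V}$ of strict $\Gamma$-convergence
structures such that
\begin{equation}
  \label{eq:tower}
  \lm^{\bigvee S}\F=\bigwedge_{v\in S}\lm^v\F
  \quad\text{for every }S\subseteq V.
\end{equation}
In particular, $\lm^v$ is antitone in $v$.  The morphisms are the maps that
are continuous at every level $v$.  Convergence approach spaces are the
objects on discrete locales that satisfy the Point Axiom at every level.

\begin{prop}
  \label{prop:cap}
  An object $X$ of $\opc{Cap}$ is exponentiable if and only if $|X|$ is
  locally compact.  The embedding $\pow$ of convergence approach spaces
  preserves finite limits, and $\pt(Y^{\pow X})\cong(\pt Y)^X$ for every
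  convergence approach space $X$ and every object $Y$.
\end{prop}
\begin{proof}
  Formula (\ref{eq:initial}), applied level by level, preserves strictness
  and (\ref{eq:tower}).  So initial structures exist, and necessity follows as
  in Proposition~\ref{prop:variants}~(3).

  Conversely, let $W:=|Y|^{|X|}$.  Let $\lambda^w$ be the strict structure
  (\ref{eq:exp}) obtained from $\lm^w_X$ and $\lm^w_Y$, and put
  $\lm_W^v\F:=\bigwedge_{w\leq v}\lambda^w\F$.  This is antitone in $v$,
  which gives one inequality in (\ref{eq:tower}).  For the other, let
  $c:=\bigwedge_{v\in S}\lm_W^v\F$ and $w\leq\bigvee S$.  For all $v\in S$
  and all $\G$, we have $c\leq\lambda^{w\wedge v}\F$, so
  \[
    c\times\lm_X^w\G\leq c\times\lm_X^{w\wedge v}\G
    \leq\ev^{-1}(\lm_Y^{w\wedge v}\ev[\F\times\G]).
  \]
  Since $w=\bigvee_{v\in S}(w\wedge v)$, taking infima over $v$ and using
  (\ref{eq:tower}) in $Y$ yields $c\leq\lambda^w\F$, as required.

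  As $\lm_Z^v$ is antitone in $v$, a map $g\colon|Z|\to W$ is a morphism if
  and only if it is continuous from $\lm_Z^w$ to $\lambda^w$ for every $w$.
  By Theorem~\ref{thm:exp}, this means that its transpose is a morphism.

  The proof of Proposition~\ref{prop:adj} applies level by level, with points
  required to satisfy their condition at every level.  The last isomorphism
  then follows as in Theorem~\ref{thm:corefl}.
\end{proof}

\section{Cartesian Closedness}
\label{sec:ccc}

By Corollary~\ref{cor:objects}, $\opc{conv}$ is not Cartesian closed.  One may
hope that some subcategory, defined by additional axioms, behaves better.  We
rule this out by showing that $\Loc$ lacks \emph{weak} exponentials, those in
which transposes are required to exist but not to be unique.  By contrast,
weak exponentials of the Sierpi\'nski locale always exist \cite{FM}.

The argument is a localic form of the boundedness principle for well-founded
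trees in descriptive set theory \cite{Kechris}.  See \cite{Chen} for a general
development of descriptive set theory in locales.

\subsection{Maps from a product with the Baire locale}

Let $A$ be a well-ordered set, and $A^\nat$ be its countable power in $\Loc$.
For a finite sequence $t$ of elements of $A$, of length $|t|$, let
$\cyl t:=\bigwedge_{n<|t|}\pi_n^*\{t(n)\}$.  Every open is a supremum of such
cylinders, and $\cyl t=\bigvee_{a\in A}\cyl{ta}$.

It is well known that $A^\nat$ is spatial.  Indeed, if $\cyl t\not\leq u$,
then $\cyl{ta}\not\leq u$ for some $a$.  Iterating produces a point of
$\cyl t$ that lies in no cylinder below $u$, hence not in $u$.  Thus $A^\nat$
is the usual product space.  Let $N:=\nat^\nat$.  Then
$A^\nat\times N\cong(A\times\nat)^\nat$ is spatial too.

Let $W$ be any locale, and $e\colon W\times N\to2$ be a map to the discrete
locale $\{0,1\}$.  Say that $e$ is \emph{constant} on an open if that open is
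below $e^*\{0\}$ or below $e^*\{1\}$.  For every finite sequence $s$ of natural
numbers and every ordinal $\beta$, define an open of $W$ by induction on
$\beta$:
\begin{equation}
  \label{eq:rank}
  d_s^\beta(e):=\bigvee\{w\in\Op W\mid e\text{ is constant on }w\times\cyl s\}
  \ \vee\ \bigvee_{\gamma<\beta}\ \bigwedge_{n\in\nat}d_{sn}^\gamma(e).
\end{equation}
The infima are taken in $\Op W$.

\begin{lem}
  \label{lem:bounded}
  Let $e\colon W\times N\to2$ be a map of locales.
  \begin{enumerate}
  \item There is an ordinal $\beta$ such that $d_s^\beta(e)=\top$ for every
    $s$.
  \item For every $g\colon Z\to W$, and for all $s$ and $\beta$,
    $g^*(d_s^\beta(e))\leq d_s^\beta(e\circ(g\times1))$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The family ${(d_s^\beta(e))}_s$ increases with $\beta$ and ranges over
  a set.  So it has the same value ${(d_s)}_s$ at some $\beta$ and at
  $\beta+1$.  In particular, $\bigwedge_nd_{sn}\leq d_s$ for every $s$.

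  Recall that the opens of $W\times N$ are the downwards-closed subsets $K$ of
  $\Op W\times\Op N$ that are closed under suprema in each variable
  separately, and that $w\times v\leq K$ if and only if $(w,v)\in K$
  \cite[II.2.12]{Johnstone}.  Consider
  \[
    K:=\{(w,v)\mid w\leq d_s\text{ for every $s$ such that }
    \cyl s\subseteq v\}.
  \]
  This set is downwards-closed, and closed under suprema in $w$.  Let
  $(w,v_i)\in K$ for every $i$, let $\cyl s\subseteq\bigcup_iv_i$, and assume
  that $w\not\leq d_s$.  Then $w\not\leq d_{sn}$ for some $n$.  Iterating, we
  obtain a point $x\in\cyl s$ such that $w\not\leq d_{s'}$ for every long
  enough prefix $s'$ of $x$.  But $x$ is in some $v_i$, and then
  $\cyl{s'}\subseteq v_i$ for every long enough prefix $s'$.  This contradicts
  $(w,v_i)\in K$.  Hence $K$ is an open of $W\times N$.

  If $e$ is constant on $w\times v$, then it is constant on $w\times\cyl s$
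  for every $\cyl s\subseteq v$, so $(w,v)\in K$.  Such rectangles cover
  $W\times N$, because $e^*\{0\}\vee e^*\{1\}=\top$.  Therefore
  $(\top,N)\in K$, which means that $d_s=\top$ for every $s$.

  (2) This is by induction on $\beta$.  If $e$ is constant on
  $w\times\cyl s$, then $e\circ(g\times1)$ is constant on $g^*w\times\cyl s$.
  Moreover, $g^*$ preserves suprema, and
  $g^*(\bigwedge_nw_n)\leq\bigwedge_ng^*w_n$.
\end{proof}

We now build maps for which the ordinal $\beta$ must be large.  Let $\alpha$
be an ordinal, seen as a discrete locale.  For $z\in\alpha^\nat$ and $x\in N$,
the sequence $z(x_0),z(x_1),\ldots$ cannot decrease strictly forever.  Let
\[
  e_\alpha(z,x):=k\bmod2,\quad
  \text{where $k$ is least such that }z(x_{k+1})\geq z(x_k).
\]
This function is locally constant, so it is a map of locales
$e_\alpha\colon\alpha^\nat\times N\to2$.

\begin{lem}
  \label{lem:unbounded}
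  Let $s=s_0\cdots s_k$ be a non-empty sequence of natural numbers, and $t$ be
  a finite sequence in $\alpha$ with $|t|>\max_js_j$.  If
  \[
    t(s_0)>t(s_1)>\cdots>t(s_k)>\beta,
  \]
  then $\cyl t$ does not meet $d_s^\beta(e_\alpha)$.
\end{lem}
\begin{proof}
  We use induction on $\beta$.  Assume that $\cyl t$ meets
  $d_s^\beta(e_\alpha)$.  Extending $t$ preserves the hypothesis, so we may
  assume that $\cyl t$ is included in one of the opens whose supremum is
  (\ref{eq:rank}).  Let $n:=|t|$.

  Suppose first that $e_\alpha$ is constant on $\cyl t\times\cyl s$.  Let $x$
  be $s$ followed by $n,n,n,\ldots$, and let $z\in\cyl t$.  If $z(n)=t(s_k)$,
  then $e_\alpha(z,x)=k\bmod2$.  If $z(n)=0$, then
  $e_\alpha(z,x)=(k+1)\bmod2$, because $t(s_k)>0$.  Both values of $z(n)$ are
  possible, a contradiction.

  Otherwise, $\cyl t\subseteq d_{sn}^\gamma(e_\alpha)$ for some
  $\gamma<\beta$.  Let $t'$ be $t$ followed by $\beta$.  Then
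  $t'(s_k)>t'(n)=\beta>\gamma$.  By induction hypothesis, $\cyl{t'}$ does not
  meet $d_{sn}^\gamma(e_\alpha)$.  This is impossible, since $\cyl{t'}$ is a
  non-empty subset of $\cyl t$.
\end{proof}

\begin{thm}
  \label{thm:weak}
  For every map of locales $e\colon W\times N\to2$, there is an ordinal
  $\alpha$ such that $e_\alpha$ is not of the form $e\circ(g\times1)$ for any
  $g\colon\alpha^\nat\to W$.  In particular, $\Loc$ has no weak exponential
  $2^N$.
\end{thm}
\begin{proof}
  Take $\beta$ as in Lemma~\ref{lem:bounded}~(1), and let $\alpha:=\beta+2$.
  If $e_\alpha=e\circ(g\times1)$, then $d_s^\beta(e_\alpha)=\top$ for every
  $s$, by Lemma~\ref{lem:bounded}~(2).  This contradicts
  Lemma~\ref{lem:unbounded} for the one-element sequences $s=(0)$ and
  $t=(\beta+1)$.
\end{proof}

\subsection{The obstruction}

Countable products are meant to include finite ones.

\begin{thm}
  \label{thm:noccc}
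  Let $\cata$ be a category with countable products, and
  $U\colon\cata\to\Loc$ be a functor that preserves them.  Assume that every
  ordinal $\alpha$, as a discrete locale, is the image under $U$ of an object
  $\alpha^\sharp$, and that every $e_\alpha$ is the image of a morphism
  ${(\alpha^\sharp)}^\nat\times{(\nat^\sharp)}^\nat\to2^\sharp$.  Then $\cata$
  is not Cartesian closed.
\end{thm}
\begin{proof}
  Otherwise, let $\ev\colon W\times{(\nat^\sharp)}^\nat\to2^\sharp$ be the
  evaluation morphism of an exponential.  Each of the given morphisms is of
  the form $\ev\circ(g\times1)$.  Applying $U$, we obtain
  $e_\alpha=U(\ev)\circ(Ug\times1)$ for every $\alpha$, against
  Theorem~\ref{thm:weak}.
\end{proof}

\begin{cor}
  \label{cor:noccc}
  Let $\cata$ be a full subcategory of $\opc{conv}$, or of $\CL_\Sl$, that is
  closed under countable products.  If $\cata$ contains $\pow X$ for every
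  discrete space $X$, or for every indiscrete space $X$, then $\cata$ is not
  Cartesian closed.
\end{cor}
\begin{proof}
  We apply Theorem~\ref{thm:noccc} to the forgetful functor.  In the
  indiscrete case, every map into $2^\sharp$ is continuous.

  In the discrete case, $x\in\lm\F$ holds in $\alpha^\sharp$ if and only if
  $\{x\}\in\F$.  Let $\F$ be a filter on
  ${(\alpha^\sharp)}^\nat\times{(\nat^\sharp)}^\nat$, and let $i\in2$ be such
  that $e_\alpha^{-1}\{i\}\notin\F$.  The continuity of $e_\alpha$ will follow
  if we show that $\lm\F$ is disjoint from $e_\alpha^{-1}\{i\}$.

  That open is covered by rectangles $\cyl t\times\cyl s$, none of which is in
  $\F$.  Each rectangle is a finite intersection of clopens $\pi^{-1}\{a\}$,
  where $\pi$ is a projection onto a discrete factor.  One of these clopens is
  not in $\F$.  Then $a\notin\lm\pi[\F]$, so $\lm\F$ is disjoint from that
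  clopen by (\ref{eq:initial}), hence from the rectangle.  A closed sublocale
  that is disjoint from a family of opens is disjoint from their supremum,
  which ends the proof.
\end{proof}

\begin{rem}
  One cannot replace countable products by finite limits in
  Corollary~\ref{cor:noccc}, since $\Conv$ is Cartesian closed and closed
  under finite limits.
\end{rem}

\begin{rem}
  The indiscrete case only uses a forgetful functor to $\Loc$ that preserves
  products.  It therefore applies equally to $\opc{Cap}$, and to the
  categories $\opc{adh}$ and $\opc{top}$ of adherence and topological
  coframes, which are topological over $\Loc$
  \cite[Sections~7.4 and~8.3]{GM}.

  Heckmann \cite{Heckmann} has constructed a Cartesian closed extension of
  $\Loc$, with a product-preserving embedding.  By Theorem~\ref{thm:weak}, no
  such extension has a retraction onto $\Loc$ that preserves binary products.
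\end{rem}

\section{Convergence and Locales}
\label{sec:locales}

Let $\Op\dashv\Spec$ be the Stone adjunction between $\Topc$ and $\Loc$.  Let
$M_{\mathrm{top}}\colon\Conv\to\Topc$ be the topological modification, which
is left adjoint to the inclusion.

\subsection{Convergence coframes and locales}

Recall from \cite[Section~8]{GM} that an object of $\opc{top}$ amounts to a
locale with a sublattice $C$ of clopen sublocales.  Its space of points
consists of all the points of the locale.  The closed subsets of that space are
the sets of points of infima of elements of $C$.

\begin{prop}
  \label{prop:nostone}
  Let $\cata$ be $\opc{conv}$ or $\opc{top}$.  There is no functor
  $I\colon\Loc\to\cata$ that preserves countable products and satisfies
  $\pt\circ I\cong\Spec$.  There is no functor $R\colon\cata\to\Loc$ such that
  $\Spec\circ R\cong\pt$.  In particular, there is no adjunction between
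  $\cata$ and $\Loc$, in either direction, whose right adjoint commutes with
  the point functors.
\end{prop}
\begin{proof}
  The claim about $R$ is clear: every topological space is of the form
  $\pt\pow X$, whereas spectra are sober.

  Assume that $I$ exists.  Let $\Sierp$ be the Sierpi\'nski locale, with
  closed point $0$ and open point $1$.  Let $A:=I\Sierp$, and let $a_0,a_1$ be
  the corresponding elements of $\pt A$.  Consider the map
  $j\colon\Sierp^\nat\to\Sierp$ defined by $j^*\{1\}=\bigvee_n\pi_n^*\{1\}$.
  Both $I$ and the forgetful functor preserve countable products, so
  $h:=|Ij|$ is a map from $|A|^\nat$ to $|A|$.  By the naturality of
  $\pt\circ I\cong\Spec$, applied to the projections and to $j$, the map $h$
  sends the point ${(a_{x_n})}_n$ to $a_{\max_nx_n}$, for every
  $x\in\{0,1\}^\nat$.

  Let $u$ be an open of $|A|$ that contains $a_0$.  Then $h^*u$ contains
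  $(a_0,a_0,\ldots)$.  So it contains a basic open around that point, which
  depends on finitely many coordinates only.  Hence it contains a point
  $(a_0,\ldots,a_0,a_1,a_1,\ldots)$, and therefore $a_1\in u$.  We have shown
  that every open containing $a_0$ contains $a_1$.

  In $\opc{conv}$, it follows that $\dot a_1\subseteq\dot a_0$, as filters of
  closed sublocales.  Then $a_1\in\lm\dot a_1\leq\lm\dot a_0$.  So $\dot0$
  converges to $1$ in the Sierpi\'nski space, which is false.

  In $\opc{top}$, the elements of $C$ are open.  So every closed subset of
  $\pt A$ that contains $a_0$ contains $a_1$.  This is false too, since
  $\{0\}$ is closed.
\end{proof}

\subsection{A square of adjunctions}

In the first case above, the obstacle is that filters of closed sublocales
cannot separate $a_0$ from $a_1$ in the required direction.  It disappears in
$\CL_\Sl$.  The following definition adapts the open elements of
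\cite{Myn:points}.

\begin{defn}[$\lm$-open]
  Let $X$ be an object of $\CL_\Sl$.  An element $u\in\Op|X|$ is
  \emph{$\lm$-open} if and only if $\lm_X\F\leq\clos(u)$ for every filter $\F$
  such that $u\notin\F$.
\end{defn}

\begin{lem}
  The $\lm$-open elements form a subframe of $\Op|X|$.
\end{lem}
\begin{proof}
  The element $\top$ belongs to every filter, so it is $\lm$-open.  Let $u$
  and $v$ be $\lm$-open.  If $u\wedge v\notin\F$, then one of them, say $u$,
  is not in $\F$, so $\lm\F\leq\clos(u)\leq\clos(u\wedge v)$.  Let each $u_i$
  be $\lm$-open.  If $\bigvee_iu_i\notin\F$, then no $u_i$ is in $\F$, so
  $\lm\F\leq\bigwedge_i\clos(u_i)=\clos(\bigvee_iu_i)$.
\end{proof}

Let $RX$ be the locale defined by that subframe.  Conversely, for a locale $Z$,
let $IZ$ be $Z$ with the monotonic map
\[
  \lm_{IZ}\F:=\bigwedge\{\clos(u)\mid u\in\Op Z,\ u\notin\F\}.
\]

\begin{thm}
  \label{thm:stone}
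  These constructions define an adjunction $R\dashv I$ that exhibits $\Loc$ as
  a reflective subcategory of $\CL_\Sl$.  Moreover,
  $R\circ\pow\cong\Op\circ M_{\mathrm{top}}$ and $\pt\circ I\cong\Spec$.  In
  particular, the Stone adjunction is the composite of
  \[
    \Topc\hookrightarrow\Conv\xrightarrow{\ \pow\ }\CL_\Sl
    \xrightarrow{\ R\ }\Loc
  \]
  in one direction, and is given by $\pt\circ I$ in the other.
\end{thm}
\begin{proof}
  Let $X$ be an object of $\CL_\Sl$, and $f\colon|X|\to Z$ be a map of
  locales.  For every filter $\F$,
  \[
    f^{-1}(\lm_{IZ}f[\F])
    =\bigwedge\{\clos(f^*u)\mid u\in\Op Z,\ f^*u\notin\F\}.
  \]
  So $f$ is continuous from $X$ to $IZ$ if and only if every $f^*u$ is
  $\lm$-open, that is, if and only if $f^*$ takes its values in $\Op(RX)$.

  Every open of $Z$ is $\lm$-open in $IZ$, by definition.  Hence $RIZ=Z$, and
  every map of locales $Z'\to Z$ is continuous from $IZ'$ to $IZ$.  Thus $I$
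  is a fully faithful functor.  The previous paragraph gives a bijection
  $\CL_\Sl(X,IZ)\cong\Loc(RX,Z)$, natural in $Z$, so $R\dashv I$.

  A subset $u$ of a convergence space $X$ is $\lm$-open in $\pow X$ if and
  only if it belongs to every filter that has a limit in $u$.  These are the
  open subsets of $M_{\mathrm{top}}X$.  Therefore
  $R\circ\pow\cong\Op\circ M_{\mathrm{top}}$, and taking right adjoints gives
  $\pt\circ I\cong\Spec$.
\end{proof}

Together with Proposition~\ref{prop:J}, this establishes (\ref{eq:adj}).

\begin{rem}
  Two classifications remain incomplete.  In $\opc{conv}$, we have
  characterized exponentiable morphisms only over Boolean bases.  In
  $\CL_\Sl$, we have shown that an object is exponentiable if its underlying
  locale is discrete (Theorem~\ref{thm:exp}), and only if that locale is
  locally compact (Lemma~\ref{lem:under}), but we do not know the exact
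  condition.
\end{rem}

\end{document}
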